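\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{pro}[lemma]{Proposition}
\newtheorem{fed}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\toep}{\mathfrak{T}}
\newcommand{\sing}{\mathfrak{S}}
\newcommand{\dom}{\mathfrak{D}}
\newcommand{\alg}{\mathfrak{A}}
\newcommand{\bdd}{\mathfrak{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{The operators in the Toeplitz algebra\\ of the Hardy space}
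\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be the shift on the Hardy space $H^2$. The Toeplitz operators are the solutions of $U^*SU=S$. We prove that the $C^*$-algebra they generate is the closed linear span of the self-adjoint solutions of $U^*SU\le S$. We also find an exact formula for the distance from an arbitrary operator to this algebra.
\end{abstract}

\section{Introduction and preliminaries}

Let $\T$ be the unit circle, with variable $\zeta$ and normalized Lebesgue measure, and let $P$ be the orthogonal projection of $L^2=L^2(\T)$ onto the Hardy space $H^2$. We write $\bdd(\cH)$ for the bounded operators on a Hilbert space $\cH$, and $M_f$ for multiplication by $f$. A function $f\in L^\infty$ defines the Toeplitz operator $T_f=PM_f|_{H^2}$. If $U=T_\zeta$, then $S\in\bdd(H^2)$ is a Toeplitz operator exactly when $U^*SU=S$ \cite{brh}. Our subject is the Toeplitz algebra
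$$
\toep:=\text{ the $C^*$-algebra generated by }\{T_f: f\in L^\infty\}.
$$

Its generators are easy to recognize, but its elements are not. The problem of deciding which operators belong to $\toep$ goes back at least to Barr\'{\i}a and Halmos \cite{bh}. If $S\in\toep$, then $U^{*n}SU^n$ converges strongly and $SU-US$ is compact. These conditions are not sufficient, even for Hankel operators \cite{bar}. Further necessary conditions and special cases can be found in \cite{eng,gz,cgiz}. Davidson \cite{dav} showed that the essential commutant of $\toep$ is generated by the Toeplitz operators with quasicontinuous symbols. The natural guess that $\toep$ is in turn the essential commutant of that algebra was refuted by Xia \cite{xia1}. As far as we know, no necessary and sufficient condition has been available.

More is known on the Bergman space. Xia \cite{xia2} described the Toeplitz algebra there by a localization property. Earlier, Su\'arez \cite{sua} had characterized its radial elements by the following method. He defines the Laplacian of an operator through its Berezin transform, recovers the operator from its Laplacian by a telescoping sum, and identifies the radial part of the algebra with the closure of the radial operators whose Laplacian is bounded. For later uses of this Laplacian on Bergman spaces, see \cite{dm,ddo}.

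We borrow his formulation in terms of a Laplacian, now on $H^2$ and with no radial hypothesis. The Laplacian turns out to be $\Delta S=U^*SU-S$. Since it is always bounded, we ask instead that it have a sign. The result is
$$
\toep=\overline{\rm span}\,\{S=S^*:\ U^*SU\le S\}.
$$
As in \cite{sua}, there is a second description, which says that $S$ oscillates slowly.

\begin{fed}
For $S\in\bdd(H^2)$ let
$$
\omega(S):=\lim_{\delta\to0}\ \sup\,\|[S,T_F]\|,
$$
where the supremum is over all $n\ge1$ and all continuous functions $F$ from $\T$ to the $n\times n$ matrices with $\|F\|_\infty\le1$ and $\|[P,M_F]\|\le\delta$. Here $S$ and $P$ act on each of the $n$ coordinates.
\end{fed}

\noindent We shall prove that every bounded operator satisfies
$$
\dist(S,\toep)=\tfrac12\,\omega(S).
$$
This is similar in spirit to the commutator description of Roe algebras in \cite{st}. Scalar functions $F$ are not enough, as we show after Theorem \ref{main}.

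A telescoping sum over powers of the shift produces an infinite series of products, which in general converges only strongly. The main work, done in Section \ref{sums}, is to show that its sum is nevertheless a norm limit of finite sums of products. We use for this several familiar devices: Carleson's stopping times \cite{gar}, the almost diagonal Haar matrix of a singular integral \cite{fig}, and martingales with operator weights \cite{tv}.

\subsection{The Berezin transform and three known theorems}

For $z$ in the unit disk $\D$ put
$$
K_z=\frac1{1-\bar z\zeta},\qquad k_z=(1-|z|^2)^{1/2}K_z,\qquad p_z=|k_z|^2,\qquad \varphi_z=\frac{z-\zeta}{1-\bar z\zeta}.
$$
The Poisson kernel $p_z$ satisfies
\begin{equation}\label{poisson}
p_z=K_z+z\,\bar\zeta\,\overline{K_z},\qquad p_{\varphi_z(t)}=(p_t\circ\varphi_z)\,p_z,\qquad \int (f\circ\varphi_z)\,p_z=\int f .
\end{equation}
The Berezin transform of $S\in\bdd(H^2)$ is $\widetilde S(z)=\la Sk_z,k_z\ra$. Comparing power series in $z$ and $\bar z$ gives
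\begin{equation}\label{lap}
\partial\bar\partial\,\widetilde S(z)=\la (U^*SU-S)K_z^2,K_z^2\ra .
\end{equation}

Let $\sing$ be the $C^*$-algebra on $L^2$ generated by $P$ and the $M_f$, $f\in L^\infty$. We extend operators on $H^2$ by zero to $L^2$, so that $\toep=P\sing P$. We write $u\otimes v$ for the operator $f\mapsto\la f,v\ra u$. The following results will be needed.

\medskip\noindent{\bf Nehari's theorem} \cite{gar}. If $A=(1-P)AP$ is bounded and $\la A\zeta^n,\bar\zeta^{m+1}\ra$ depends only on $m+n$ for $m,n\ge0$, then $A=(1-P)M_fP$ with $f\in L^\infty$.

\medskip\noindent{\bf The paving theorem} \cite{mss}. For $G\in\bdd(\ell^2)$ and $\eps>0$ there are finitely many diagonal projections $D_c$, with sum $1$, such that $\|\sum_c D_cGD_c-\operatorname{diag}G\|\le\eps$.

\medskip\noindent{\bf The Paulsen and Arveson theorems} \cite[Chs.\,7, 9]{pau}. Let $\rho$ be a unital homomorphism from a unital subalgebra of $\bdd(\cH)$ into $\bdd(\cH)$, with completely bounded norm at most $c$. Then there are $\Sigma\in\bdd(\cH)$ invertible with $1\le\Sigma^*\Sigma\le c^2$, a unital $*$-representation $\pi$ of $\bdd(\cH)$, and an isometry $\iota$ from $\cH$ into the space of $\pi$, such that $\Sigma\rho(A)\Sigma^{-1}=\iota^*\pi(A)\iota$ for all $A$ in the subalgebra.

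\section{Two kinds of infinite sums}\label{sums}

In this section $I,J,Q$ denote dyadic arcs, $\T$ included. We write $|I|$ for the normalized length, $d$ for the normalized distance, $\la f\ra_I$ for the mean over $I$, and $h_I$ for the $L^2$-normalized Haar function. Let $z_I$ be the point of modulus $1-|I|$ on the radius through the center of $I$, and abbreviate $p_I=p_{z_I}$, $\varphi_I=\varphi_{z_I}$. Then $p_I(x)\asymp |I|/(|I|+d(x,I))^2$.

\begin{fed}
A family $\cS$ of dyadic arcs is Carleson if there is $\Lambda$ such that $\sum_{I\in\cS,\,I\subset Q}|I|\le\Lambda|Q|$ for all $Q$. Functions $\phi=(\phi_I)_{I\in\cS}$ with values in a separable Hilbert space $\cE$ are adapted to $\cS$ if
$$
\phi_I=|I|^{1/2}g_I\,p_I\quad\text{with}\quad \sup_I\int|g_I|^4p_I<\infty .
$$
We then put $X_\phi f=(\int f\phi_I)_{I\in\cS}$.
\end{fed}

\noindent For instance, $\phi$ is adapted if for some constant $C$,
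\begin{equation}\label{suff}
\|\phi_I\|_4\le C|I|^{-1/4},\qquad |\phi_I(x)|\le \frac{C|I|^{3/2}}{d(x,I)^2}\ \text{ when } d(x,I)\ge C|I| .
\end{equation}

\begin{lemma}\label{bessel}
Let $\cS$ be Carleson and $\phi_I=|I|^{1/2}g_Ip_I$. If $\int|\la g_I,\xi\ra|^3p_I\le A^3$ for all $I$ and all unit vectors $\xi\in\cE$, then $X_\phi:L^2\to\ell^2(\cS;\cE)$ has norm at most $C\Lambda^{1/2}A$.
\end{lemma}

\begin{proof}
If $\cM$ is the Hardy--Littlewood maximal operator, H\"older's inequality gives
$$
\Big|\int f\phi_I\Big|^2\le A^2|I|\Big(\int|f|^{3/2}p_I\Big)^{4/3}\le CA^2|I|\inf_I\big(\cM|f|^{3/2}\big)^{4/3}.
$$
For $u\ge0$ we have $\sum_{I\in\cS}|I|\inf_Iu\le\Lambda\int u$, as is seen by considering the maximal arcs of $\cS$ inside each level set of $u$. It remains to use that $\cM$ is bounded on $L^{4/3}$.
\end{proof}

\begin{pro}\label{sparse}
If $\phi$ and $\psi$ are $\cE$-valued and adapted to a Carleson family $\cS$, then the operator
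$$
X_\psi^*X_\phi:\ f\longmapsto\sum_{I\in\cS}\Big\la\int f\phi_I\,,\ \psi_I(\cdot)\Big\ra
$$
belongs to $\sing$.
\end{pro}

\begin{proof}
Suppose first that $\cE=\mathbb C$. For bounded $X,Y:L^2\to\ell^2(\cS)$, write $X\sim Y$ if $X^*DY\in\sing$ for every bounded diagonal $D$. The relation is symmetric. For fixed $Y$, the operators $X\sim Y$ form a closed subspace that is stable under $X\mapsto DXM_f$. Moreover,
\begin{equation}\label{trans}
X\sim Y,\quad Y'\sim X',\quad \operatorname{diag}(YY'^*)\text{ invertible}\quad\Longrightarrow\quad X\sim X' .
\end{equation}
Indeed, by the paving theorem, $X^*D\operatorname{diag}(YY'^*)X'$ is a norm limit of finite sums $\sum_c(X^*DD_cY)(Y'^*D_cX')$.

\smallskip
Step 1. Fix $t\in\D$, let $w_I=\varphi_I(t)$, and define
$$
Y_tf=\big(\la f,k_{w_I}\ra\big)_I,\qquad Y_t'f=\big(\la f,\bar\zeta\,\overline{k_{w_I}}\ra\big)_I .
$$
We have $1-|w_I|^2\asymp|I|$ and $p_{w_I}\asymp p_I$, with constants depending on $t$. Since $\la f,K_w\ra=\int(Pf)p_w$, Lemma \ref{bessel} shows that $Y_t$ is bounded, and so is $Y_t'$ by conjugation. If $D=\operatorname{diag}(d_I)$, then
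$$
\la Y_t'^*DY_t\,\zeta^n,\bar\zeta^{m+1}\ra=\sum_I d_I(1-|w_I|^2)\,w_I^{m+n},
$$
so $Y_t\sim Y_t'$ by Nehari's theorem. The diagonal entries of $Y_0'Y_t'^*$ have modulus $(1-|t|^2)^{1/2}$, and those of $Y_tY_t^*$ equal $1$. Two applications of \eqref{trans} give $Y_0\sim Y_t$ and then $Y_0\sim Y_t'$.

Call $(g_I)$ good if $X_\phi\sim Y_0$, where $\phi_I=|I|^{1/2}g_Ip_I$. By Lemma \ref{bessel}, goodness passes to limits in the norm $\sup_I\|g_I\|_{L^3(p_I)}$. By \eqref{poisson}, we have just proved that $(p_t\circ\varphi_I)$ is good. The functions $p_t$ span a dense subspace of $L^3$. Splitting $\cS$ into finitely many parts, we conclude that $(\gamma_I\circ\varphi_I)$ is good whenever the $\gamma_I$ lie in a compact subset of $L^3$. In particular, $(g_I)$ is good if each $g_I$ is the indicator of an arc.

\smallskip
Step 2. Now let $(g_I)$ come from any adapted family. Replace $g_I$ by zero where $|g_I|>N$, and also off the $2N+1$ dyadic arcs of length $|I|$ nearest to $I$. By H\"older's inequality, the change tends to zero in $L^3(p_I)$ as $N\to\infty$, uniformly in $I$. So we can assume that $|g_I|\le1$ and that $g_I$ vanishes off the arc $I'$ obtained by rotating $I$ through $j|I|$, where $j$ is a fixed integer.

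The map $I\mapsto I'$ is injective, and the arcs $I'$ form a Carleson family, say with constant $\Lambda'$. Let $n(I)$ be the number of arcs of this family that strictly contain $I'$. Fix an integer $L\ge1$, and let $F_I$ be the union of the arcs $J'\subset I'$ with $n(J)=n(I)+L$. Each point of $F_I$ lies in at least $L$ arcs of the family contained in $I'$, so $|F_I|\le\Lambda'|I|/L$.

For each residue $c$ modulo $L$, the sets $I'\setminus F_I$ with $n(I)\equiv c$ are disjoint. Let $\Phi_c$ equal $g_I$ on each of these sets and zero elsewhere. The family $\tilde g_I=\Phi_c1_{I'}$, where $c\equiv n(I)$, is good by Step 1. Also $|\tilde g_I-g_I|\le2\cdot1_{F_I}$ and $p_I\le C/|I|$. Letting $L\to\infty$ shows that $(g_I)$ is good. Thus $X_\psi\sim Y_0\sim X_\phi$, and \eqref{trans} finishes the scalar case.

\smallskip
Step 3. Let $\cE$ be arbitrary, and suppose that $\int|g_I|^4p_I\le1$. The positive operator $\int (g_I\otimes g_I)p_I$ has trace at most $1$. Let $e_{I,1},\dots,e_{I,N}$ be orthonormal eigenvectors for its $N$ largest eigenvalues, and let $g_I'$ be the component of $g_I$ orthogonal to them. For unit vectors $\xi$,
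$$
\int|\la g_I',\xi\ra|^3p_I\le\Big(\int|\la g_I',\xi\ra|^2p_I\Big)^{1/2}\Big(\int|g_I'|^4p_I\Big)^{1/2}\le N^{-1/2}.
$$
By Lemma \ref{bessel}, $X_\psi^*X_\phi$ is within $CN^{-1/6}$ of $\sum_{i\le N}X_{\psi^i}^*X_{\phi^i}$, where $\phi^i_I=\la\phi_I,e_{I,i}\ra$ and $\psi^i_I=\la\psi_I,e_{I,i}\ra$ are scalar adapted families. (If $\dim\cE<\infty$, take $N=\dim\cE$; then there is no error.)
\end{proof}

For $a\in L^\infty(\T;\ell^2)$ we regard $M_a$ as an operator from $L^2$ to $L^2(\ell^2)$, and we let $P$ act coordinatewise on the latter space.

Let $\cS$ be a Carleson family containing $\T$. For each $J$, let $\hat J$ be the smallest arc of $\cS$ that contains $J$. The children of $I\in\cS$ are the maximal arcs of $\cS$ strictly inside $I$. A bounded family $r=(r_I)_{I\in\cS}$ in $\ell^2$ defines a bounded operator $R_r:L^2\to L^2(\ell^2)$ by
$$
R_r1=0,\qquad R_rh_J=h_J\,r_{\hat J}.
$$

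\begin{lemma}\label{transform}
If $a\in L^\infty(\T;\ell^2)$, then $M_a^*R_r$ and $M_a^*PR_r$ belong to $\sing$.
\end{lemma}

\begin{proof}
Let $E_I$ be the part of $I$ not covered by its children. Then
$$
\sum_{\hat J=I}\la f,h_J\ra h_J=f1_{E_I}-\la f\ra_I1_I+\sum_{I'\text{ child of }I}\la f\ra_{I'}1_{I'} .
$$
Write $I^+$ for the parent of $I$ in $\cS$, and set $r_{\T^+}=0$. For bounded $f$ we obtain
$$
R_rf=f\sum_{I\in\cS}1_{E_I}r_I+\sum_{I\in\cS}\la f\ra_I1_I\,(r_{I^+}-r_I),
$$
with convergence in $L^1$. After applying $M_a^*$, the first term is a multiplication operator and the second is covered by Proposition \ref{sparse}. Hence $M_a^*R_r\in\sing$, and it remains to treat $M_a^*(PR_r-R_rP)$. The commutator annihilates the constants, and
\begin{equation}\label{comm}
(PR_r-R_rP)h_J=\sum_{J'}\la Ph_J,h_{J'}\ra\,h_{J'}\,(r_{\hat J}-r_{\hat J'}).
\end{equation}

If $|J|\le|J'|$ and $N(J')$ consists of the endpoints and the center of $J'$, then
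$$
|\la Ph_J,h_{J'}\ra|\le C\,\frac{(|J|/|J'|)^{1/2}}{1+d(J,N(J'))/|J|} .
$$
To see this, let $\tau_J$ be the tent-shaped primitive of $h_J$. It satisfies $|P\tau_J(x)|\le C|J|^{1/2}(1+d(x,J)/|J|)^{-1}$, and $|J'|^{1/2}\la Ph_J,h_{J'}\ra$ is a second difference of $P\tau_J$ on $N(J')$. If also $d(J,J')\ge|J'|$, two integrations by parts against the kernel of $P$ give the bound $C(|J||J'|)^{3/2}d(J,J')^{-3}$.

Fix one of the two arcs, and sum over the other subject to $|J|/|J'|=2^{-m}$. The sum is at most $C(m+1)2^{-m/2}$, and its part with $d(J,J')\ge k|J'|$ is at most $C2^{-m/2}k^{-2}$ for $k\ge1$. Call two arcs $k$-close if their lengths differ by a factor at most $2^k$ and their distance is at most $k$ times the larger length. Let $A_k$ be defined by \eqref{comm}, keeping only the $k$-close pairs. By Schur's test, $A_k\to PR_r-R_rP$ in norm.

Let $\cS_k$ consist of the arcs $J$ having a $k$-close $J'$ with $\hat J'\ne\hat J$. We claim that $\cS_k$ is Carleson. For such a pair, some $I\in\cS$ contains exactly one of $J,J'$. Therefore $|J|\le2^k|I|$, and $J$ is within $C_k|J|$ of an endpoint of $I$. For a given $I$, the arcs $J$ with these two properties have total length at most $C_k|I|$. Now restrict to $J\subset Q$. The relevant arcs $I$ with $|I|\le|Q|$ lie within $C_k|Q|$ of $Q$, so they account for a total length at most $C_k\Lambda|Q|$. If $|I|>|Q|$, no endpoint of $I$ is interior to $Q$. Then $J$ is within $C_k|J|$ of an endpoint of $Q$, and all such $J$ have total length at most $C_k|Q|$. This proves the claim.

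Finally, $M_a^*A_k=\sum_{J\in\cS_k}(M_a^*A_kh_J)\otimes h_J$. The function $M_a^*A_kh_J$ is bounded by $C_k|J|^{-1/2}$ and is supported within $C_k|J|$ of $J$. So $M_a^*A_k\in\sing$ by \eqref{suff} and Proposition \ref{sparse}.
\end{proof}

\begin{pro}\label{vector}
If $a,b\in L^\infty(\T;\ell^2)$, then $M_a^*PM_b=\sum_jM_{\bar a_j}PM_{b_j}$ belongs to $\sing$.
\end{pro}

\begin{proof}
Assume that $|b|\le1$ and fix $0<\eps<1$. In this proof $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm on $\ell^2$. Put
$$
W=\eps+b\otimes b,\qquad W_J=\la W\ra_J\ge\eps,\qquad c_J=\int(b\otimes b)\,h_J .
$$
By Bessel's inequality,
\begin{equation}\label{carl}
\sum_{J\subset Q}\|c_J\|_{HS}^2\le|Q| .
\end{equation}

Step 1. Let $f\in L^2$, $F=bf$ and $F_J=\int Fh_J$. Equip $L^2(\ell^2)$ with the equivalent norm $\|G\|_W^2=\int\la WG,G\ra$. The function $G=W^{-1}F=F/(\eps+|b|^2)$ has $\|G\|_W\le\|f\|$. Its $W$-orthogonal projection onto the functions constant on the arcs of a given length takes the value $v_J=W_J^{-1}\la F\ra_J$ on $J$. Hence, if $J_\pm$ are the halves of $J$, the functions $d_J=\sum_\pm(v_{J_\pm}-v_J)1_{J_\pm}$ satisfy $\sum_J\|d_J\|_W^2\le\|f\|^2$. Let
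$$
e_J:=F_J-c_Jv_J=\int Wd_J\,h_J .
$$
For $\xi\in\ell^2$ we have $|\la e_J,\xi\ra|\le\|d_J\|_W\|h_J\xi\|_W=\|d_J\|_W\la W_J\xi,\xi\ra^{1/2}$. That is, $|W_J^{-1/2}e_J|\le\|d_J\|_W$. Setting $\Pi_J=1-\eps W_J^{-1}$ and $\Gamma_J=\eps W_J^{-1}c_JW_J^{-1}$, we get
\begin{equation}\label{split}
F_J=\Pi_JF_J+\Gamma_J\la F\ra_J+\eps W_J^{-1}e_J,\qquad \sum_J|\eps W_J^{-1}e_J|^2\le\eps\|f\|^2 .
\end{equation}
Note that $0\le\Pi_J\le1$, $\operatorname{tr}\Pi_J\le1/\eps$ and $\|\Gamma_J\|_{HS}\le\|c_J\|_{HS}/\eps$.

\smallskip
Step 2. Let $\eta=\eps^2$. We construct $\cS$ starting from $\T$. The children of $I\in\cS$ are the maximal arcs $J\subsetneq I$ such that
$$
\|W_J-W_I\|_{HS}>\eta\qquad\text{or}\qquad\sum_{J\subset J'\subsetneq I}\frac{\|c_{J'}\|_{HS}^2}{|J'|}>\eta^2 .
$$
Thus
\begin{equation}\label{stop}
\|W_J-W_{\hat J}\|_{HS}\le\eta,\qquad\sum_{\hat J=I,\ J\ne I}\|c_J\|_{HS}^2\,\frac{1_J}{|J|}\le\eta^2 .
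\end{equation}
Put $s(I)=\sum_{\hat J=I}\|c_J\|_{HS}^2$. On a child $J$ of $I$, the function $\sum_{\hat J'=I}c_{J'}h_{J'}$ equals $W_J-W_I$. So the children of the first kind have total length at most $s(I)/\eta^2$. Multiplying the second inequality by $|J|$ and summing, we see that the children of the second kind have total length at most $(s(I)+\sum\|c_J\|_{HS}^2)/\eta^2$, the sum being over those children. By \eqref{carl}, $\cS$ is Carleson with $\Lambda=1+3/\eta^2$. It does not depend on $f$.

\smallskip
Step 3. By \eqref{stop}, $\|\Pi_J-\Pi_{\hat J}\|\le\eta/\eps=\eps$. By the trace bound, each $\Pi_I$ is within $\eps$ of an operator $\sum_{i\le N}r_I^i\otimes r_I^i$, where $|r_I^i|\le1$ and $N=\lceil\eps^{-2}\rceil$. Therefore
$$
\Big\|\sum_Jh_J\Pi_JF_J-\sum_{i\le N}R_{r^i}R_{r^i}^*F\Big\|\le2\eps\|f\| .
$$
The functions $F^I=\sum_{\hat J=I}F_Jh_J$, $I\in\cS$, are orthogonal, and $\la F\ra_J-\la F\ra_I=\la F^I\ra_J$ when $\hat J=I$. This difference vanishes for $J=I$. Hence \eqref{stop} and Doob's inequality for the dyadic maximal operator $\cM_d$ give
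$$
\sum_J\big|\Gamma_J(\la F\ra_J-\la F\ra_{\hat J})\big|^2\le\frac{\eta^2}{\eps^2}\sum_{I\in\cS}\big\|\cM_d|F^I|\big\|^2\le4\eps^2\|f\|^2 .
$$
Let $\beta_I=\sum_{\hat J=I}\Gamma_Jh_J$. Combining these estimates with \eqref{split}, we find that $M_b$ is within $5\sqrt\eps$ of the operator
\begin{equation}\label{three}
f\longmapsto\int bf+\sum_{i\le N}R_{r^i}R_{r^i}^*M_bf+\sum_{I\in\cS}\beta_I\,\la bf\ra_I .
\end{equation}

Step 4. Apply $M_a^*P$ to \eqref{three}. The first term is covered by Proposition \ref{sparse} with the family $\{\T\}$. The second becomes $\sum_i(M_a^*PR_{r^i})(M_b^*R_{r^i})^*$, which is in $\sing$ by Lemma \ref{transform}. The third becomes $X_\psi^*X_\phi$, where
$$
\phi_I=|I|^{-1/2}1_I\,b,\qquad\psi_I=|I|^{-1/2}(P\beta_I)^*a .
$$
The function $\beta_I$ takes values in the Hilbert space of Hilbert--Schmidt operators, is supported on $I$ and has mean zero. By \eqref{carl} and \eqref{stop}, its dyadic square function is at most $2/\eps$. The square function inequality for Hilbert-valued martingales \cite{bur} gives $\|\beta_I\|_4\le C_\eps|I|^{1/4}$. By the M.~Riesz theorem, the same holds for $P\beta_I$. Since $\beta_I$ has mean zero, $\|P\beta_I(x)\|_{HS}\le C_\eps|I|^2/d(x,I)^2$ when $d(x,I)\ge|I|$. So $\phi$ and $\psi$ satisfy \eqref{suff}, and the third term is in $\sing$ too.

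We have shown that $\dist(M_a^*PM_b,\sing)\le5\sqrt\eps\,\|a\|_\infty$ for every $\eps\in(0,1)$.
\end{proof}

\section{The Laplacian of an operator}

Formula \eqref{lap} suggests the next definition.

\begin{fed}
For $S\in\bdd(H^2)$ let $\Delta S=U^*SU-S$, and let $\dom$ be the linear span of the self-adjoint operators $S$ with $\Delta S\le0$.
\end{fed}

\noindent It is convenient to have a version for unitary operators. If $V$ is unitary, put
$$
\cC(V)=\{B\ge0:\ VBV^*\le B\},\qquad\alg(V)=\overline{\rm span}\ \cC(V).
$$

\begin{lemma}\label{cone}
Let $V$ and $V'$ be unitary.
\begin{enumerate}
\item[{\em(1)}] If $A_iV'=VA_i$ for $i=1,2$, then $A_1^*\,\alg(V)A_2\subset\alg(V')$.
\item[{\em(2)}] $\alg(V)$ is a $C^*$-algebra that contains the commutant of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $AV'=VA$ and $B\in\cC(V)$, then $V'A^*BAV'^*=A^*VBV^*A\le A^*BA$. Polarization gives (1). It follows that $\alg(V)$ contains the commutant of $V$, and that $\alg(V\oplus V)$ consists of the $2\times2$ matrices over $\alg(V)$.

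If $B\in\cC(V)$ and $t>0$, then $V(1+tB)^{-1}V^*\ge(1+tB)^{-1}$, and so $B(1+tB)^{-1}\in\cC(V)$. Thus
$$
B^2=\lim_{t\to0}t^{-1}\big(B-B(1+tB)^{-1}\big)\in\alg(V).
$$
Every self-adjoint element of $\alg(V)$ is a limit of differences $B_1-B_2$ with $B_i\in\cC(V)$, and $(B_1-B_2)^2=2B_1^2+2B_2^2-(B_1+B_2)^2$. So its square is in $\alg(V)$. Applying this to
$$
\begin{pmatrix}0&B\\B^*&0\end{pmatrix}\in\alg(V\oplus V),
$$
we get $BB^*\in\alg(V)$ for all $B\in\alg(V)$. Polarizing again gives (2).
\end{proof}

\begin{pro}\label{bilateral}
If $Z=M_\zeta$, then $\alg(Z)=\sing$.
\end{pro}

\begin{proof}
Since $P\in\cC(Z)$, Lemma \ref{cone} gives $\sing\subset\alg(Z)$. Conversely, let $B\in\cC(Z)$, and write the positive operator $D=B-ZBZ^*$ as a strongly convergent sum $\sum_j\bar b_j\otimes\bar b_j$ with $b_j\in L^2$. For integers $m\le n$ we have the telescoping identity
\begin{equation}\label{tele}
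\sum_{k=m}^nZ^kDZ^{-k}=Z^mBZ^{-m}-Z^{n+1}BZ^{-n-1}.
\end{equation}
If $f$ is bounded, then $\la Z^kDZ^{-k}f,f\ra=\sum_j|\widehat{b_jf}(k)|^2$. Letting $m\to-\infty$ and $n\to\infty$ gives $\int\sum_j|b_jf|^2\le\|B\|\,\|f\|^2$. Hence $b=(b_j)\in L^\infty(\T;\ell^2)$.

The decreasing sequence $Z^nBZ^{-n}$ converges strongly to an operator that commutes with $Z$, that is, to some $M_u$. Taking $m=0$ in \eqref{tele} yields $B=M_u+M_b^*PM_b$. By Proposition \ref{vector}, $B\in\sing$.
\end{proof}

\begin{pro}\label{closure}
The closure of $\dom$ is $\toep$.
\end{pro}

\begin{proof}
If $B\in\cC(Z)$, then $Z^*BZ\ge B$. Compressing to $H^2$ gives $\Delta(PBP)\ge0$. Thus $\toep=P\alg(Z)P\subset\overline\dom$.

Conversely, let $S=S^*$ satisfy $U^*SU\le S$. Adding a constant, we can assume that $S\ge1$. Then $S^{1/2}US^{-1/2}$ is a contraction. So is its adjoint, which means that $US^{-1}U^*\le S^{-1}$. The extension of $S^{-1}$ by zero is therefore in $\cC(Z)$. By Proposition \ref{bilateral}, $S^{-1}\in\toep$, and hence $S\in\toep$.
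\end{proof}

\section{Approximation by products of Toeplitz operators}

For $g,h\in H^\infty$, the operator $T_gT_h^*$ has the rank one Laplacian $U^*g\otimes U^*h$. These products already span a dense subspace. The argument is elementary and may be known, although we have no reference for it.

\begin{lemma}\label{two}
$\toep$ is the closed linear span of $\{T_gT_h^*:g,h\in H^\infty\}$.
\end{lemma}

\begin{proof}
Call this closed span $\mathcal W$. For real $f\in L^\infty$ and small $t>0$, write $1+tf=|h|^{-2}$ with $h,1/h\in H^\infty$. Then $T_{1+tf}^{-1}=T_hT_h^*$, so
$$
T_f=\lim_{t\to0}t^{-1}(1-T_{1+tf}^{-1})\in\mathcal W .
$$
Also, $(T_gT_h^*)(T_uT_v^*)=T_gT_{\bar hu}T_v^*\in T_g\mathcal WT_v^*\subset\mathcal W$. Thus $\mathcal W$ is an algebra containing the generators of $\toep$.
\end{proof}

We come to the main result. Its proof uses the standard device of turning a derivation into a triangular homomorphism \cite{pau}.

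\begin{theo}\label{main}
For $S\in\bdd(H^2)$ the following conditions are equivalent.
\begin{enumerate}
\item[{\em(1)}] $S\in\toep$.
\item[{\em(2)}] $S$ is a norm limit of finite sums $\sum T_{g_j}T_{h_j}^*$ with $g_j,h_j\in H^\infty$.
\item[{\em(3)}] $S$ is a norm limit of linear combinations of self-adjoint operators $R$ with $U^*RU\le R$.
\item[{\em(4)}] $\omega(S)=0$.
\end{enumerate}
Moreover, $\dist(S,\toep)=\omega(S)/2$ for every $S\in\bdd(H^2)$.
\end{theo}

\begin{proof}
By Lemma \ref{two} and Proposition \ref{closure}, only the distance formula remains to be proved. Clearly $\omega$ is a seminorm, $\omega(S)\le2\|S\|$, and $\omega(SR)\le\|S\|\omega(R)+\omega(S)\|R\|$. For $f\in L^\infty$,
$$
[T_f,T_F]=PM_F(1-P)M_fP-PM_f(1-P)M_FP
$$
has norm at most $2\|f\|_\infty\|[P,M_F]\|$. So $\omega$ vanishes on $\toep$, and $\omega(S)\le2\dist(S,\toep)$.

Now let $\eps>\omega(S)$. On $L^2$ we have $[S,M_F]=[S,T_F]+SM_F(1-P)-(1-P)M_FS$. Hence there is $\delta>0$ such that, for continuous matrix functions $F$ of any size,
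\begin{equation}\label{hyp}
\|F\|_\infty\le1,\quad\|[P,M_F]\|\le\delta\quad\Longrightarrow\quad\|[S,M_F]\|\le\eps .
\end{equation}
Fix $t>0$. On $\cH=L^2\oplus L^2$, where $M_f$ and $Z$ act diagonally, consider
$$
X=\begin{pmatrix}1&P/\delta\\0&1\end{pmatrix},\qquad Y=\begin{pmatrix}1&tS\\0&1\end{pmatrix}.
$$
For $f\in C(\T)$ let $\sigma(f)=XM_fX^{-1}$ and $\sigma'(f)=YM_fY^{-1}$. These matrices are upper triangular, with $M_f$ on the diagonal and with corners $[P,M_f]/\delta$ and $t[S,M_f]$, respectively. By \eqref{hyp}, the homomorphism $\sigma(f)\mapsto\sigma'(f)$ has completely bounded norm at most
$$
c=\left\|\begin{pmatrix}1&t\eps\\0&1\end{pmatrix}\right\|,\qquad\text{where }c^2-1=t\eps c .
$$
Let $\Sigma,\pi,\iota$ be given by the Paulsen and Arveson theorems. Let $\cL$ be the closed span of the vectors $\pi(\sigma(f))\iota x$, with $f\in C(\T)$ and $x\in\cH$. It contains $\iota\cH$. Since $\sigma$ and $\sigma'$ are multiplicative,
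\begin{equation}\label{inter}
\iota^*\pi(\sigma(f))=\Sigma\sigma'(f)\Sigma^{-1}\iota^*\quad\text{on }\cL .
\end{equation}

The space $\cN=\pi(X)^{-1}\cL$ is invariant under every $\pi(M_f)$, $f\in C(\T)$. So it reduces $\pi(Z)$, and the restriction $V$ of $\pi(Z)$ to $\cN$ is unitary. Let $A:\cN\to\cL$ be the invertible operator obtained by restricting $\pi(X)$, and put
$$
L=Y^{-1}\Sigma^{-1}\iota^*A:\ \cN\to\cH .
$$
By \eqref{inter}, $LV=ZL$.

We have $X^*X\in\alg(Z\oplus Z)$, and $\pi$ maps $\cC(Z\oplus Z)$ into $\cC(\pi(Z))$. Since $A^*A$ is the compression of $\pi(X^*X)$ to $\cN$, Lemma \ref{cone} shows that $A^*A$ and its inverse lie in $\alg(V)$. Now $A(A^*A)^{-1}A^*$ is the identity on $\cL$, so the same lemma gives
$$
(Y^*\Sigma^*\Sigma Y)^{-1}=L(A^*A)^{-1}L^*\in\alg(Z\oplus Z).
$$
By Proposition \ref{bilateral}, the entries of $G=Y^*\Sigma^*\Sigma Y$ belong to $\sing$. If $G'=\Sigma^*\Sigma$, then
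$$
G_{11}=G'_{11}\ge1,\qquad G_{12}=tG'_{11}S+G'_{12}.
$$
From $1\le G'\le c^2$ we get $\|G'_{12}\|\le(c^2-1)/2=t\eps c/2$. Therefore
$$
\big\|S-t^{-1}G_{11}^{-1}G_{12}\big\|\le\eps c/2 .
$$
Compressing to $H^2$ gives $\dist(S,\toep)\le\eps c/2$. Let $t\to0$, so that $c\to1$, and then let $\eps\to\omega(S)$.
\end{proof}

A diagonal operator is in $\dom$ exactly when its eigenvalues have bounded variation. The diagonal entries of any element of $\dom$ converge, so a diagonal operator is in $\toep$ exactly when its eigenvalues converge. In particular, the operator $S\zeta^n=(n+1)^i\zeta^n$ is not in $\toep$, although these eigenvalues satisfy Su\'arez's condition on the Bergman space. Since $S$ is a Calder\'on--Zygmund operator, the commutator theorem of \cite{crw} gives $\|[S,M_f]\|\le C\|f\|_{BMO}\le C'\|[P,M_f]\|$ for scalar $f$. Thus matrix functions are needed in the definition of $\omega$.

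We end with two classes of examples. In the first, membership follows from a single inequality.

\begin{coro}\label{gram}
Let $X$ be a bounded operator from $H^2$ to a Hilbert space, and suppose that $XU=AX$ for some contraction $A$. Then $X^*X\in\toep$. In particular, $\toep$ contains
\begin{enumerate}
\item[{\em(1)}] $T_\mu=\int K_z\otimes K_z\,d\mu(z)$, for every Carleson measure $\mu$ on $\D$;
\item[{\em(2)}] the modulus of every bounded weighted composition operator on $H^2$.
\end{enumerate}
\end{coro}

\begin{proof}
We have $U^*X^*XU=X^*A^*AX\le X^*X$, so Theorem \ref{main} applies. For (1), let $X$ be the embedding of $H^2$ in $L^2(\mu)$, and let $A$ be multiplication by $z$. For (2), if $Xf=\psi\cdot(f\circ\varphi)$, take $A=T_\varphi$.
\end{proof}

The second concerns Hankel operators, that is, the bounded solutions of $U^*H=HU$. Their membership in $\toep$ was studied in \cite{bh,bar,cgiz}.

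\begin{coro}
A Hankel operator $H$ belongs to $\toep$ if and only if $\|Hk_z\|\to0$ as the hyperbolic distance from $z$ to the interval $(-1,1)$ tends to infinity.
\end{coro}

\begin{proof}
Let $(\cJ g)(\zeta)=\bar\zeta g(\bar\zeta)$. By Nehari's theorem, $H=\cJ A$, where $A=(1-P)M_fP$ and $f\in L^\infty$. The unitary involution $\Omega_zg=(g\circ\varphi_z)k_z$ commutes with $P$ and conjugates $M_u$ into $M_{u\circ\varphi_z}$.

If $R$ is a finite product of generators of $\sing$, it follows that $Rk_z=(g\circ\varphi_z)k_z$, where $g=\Omega_zR\Omega_z1$ is bounded in $L^4$ independently of $z$. By the Cauchy--Schwarz inequality and approximation, every $R\in\sing$ satisfies $\|1_ERk_z\|\to0$ whenever $\int_Ep_z\to0$. As $z$ moves hyperbolically away from $(-1,1)$, this applies to the upper or lower half circle $E$ opposite to $z$. If $H\in\toep$, both $\|1_EHk_z\|$ and $\|1_{\T\setminus E}Hk_z\|=\|1_EAk_z\|$ therefore tend to zero. This proves necessity.

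For sufficiency, note that $\cJ\sing\cJ=\sing$, so $\mathcal I=\{R\in\sing:\cJ R\in\sing\}$ is a closed two-sided ideal of $\sing$. We must show that $A\in\mathcal I$. Let $\theta$ be the interpolating Blaschke product with zeros $x=\pm(1-2^{-n})$, $n\ge1$. The operator $H_0=\sum_xk_x\otimes k_x$ is in $\toep$ by Corollary \ref{gram}. It is also a Hankel operator, so $H_0\in\mathcal I$. Since it has closed range $H^2\ominus\theta H^2$, the projection onto this space is in $\mathcal I$. Conjugating by $M_\theta^j$ and summing over $0\le j<m$ gives $P-M_\theta^mPM_\theta^{-m}\in\mathcal I$. So it suffices to prove that $\|AM_\theta^mP\|\to0$. By Bonsall's theorem \cite{bon}, the norm of $(1-P)M_uP$ is at most $C\sup_z\|(1-P)(uk_z)\|$. Thus we need only show that
\begin{equation}\label{goal}
\|A(\theta^mk_z)\|=\big\|(1-P)\big((\theta\circ\varphi_z)^mg_z\big)\big\|\to0\quad\text{uniformly in }z,
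\end{equation}
where $g_z=(1-P)(f\circ\varphi_z)$.

Given $\eps>0$, choose a hyperbolic neighborhood $N$ of $(-1,1)$, of finite width, off which $\|g_z\|=\|Hk_z\|\le\eps$. For $z\notin N$, the norm in \eqref{goal} is at most $\eps$. For all $z\in\D$ and $0<r<1$,
$$
\sum_{j\ge1}(1-r^{2j})\,|\hat g_z(-j)|^2=\int_\T\|(1-P)(g_zk_{r\xi})\|^2d\xi=\int_\T\|Hk_{\varphi_z(r\xi)}\|^2d\xi .
$$
The set $\varphi_z(N)$ is a neighborhood of fixed width of a geodesic. Its intersection with the circle of radius $r$ is covered by two hyperbolic disks of bounded radius, so the angular measure of this intersection tends to zero as $r\to1$, uniformly in $z$. The last integral is therefore at most $2\eps^2$ for $r$ near $1$ and all $z$. Since $\eps$ is arbitrary, $\{g_z:z\in\D\}$ is relatively compact in $L^2$.

If $z\in N$, then $\theta\circ\varphi_z$ has a zero $a$ in a compact subset of $\D$ that depends only on $N$. So the norm in \eqref{goal} is at most $\|(1-P)(\varphi_a^mg_z)\|$. This quantity is continuous in $(a,g_z)$ and decreases to zero as $m\to\infty$. By Dini's theorem the convergence is uniform for $z\in N$, and \eqref{goal} follows.
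\end{proof}

\end{document}
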